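\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dr}{d_{\square}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distances to permutation properties:\\ testing, estimation and finite forcibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Fischer and Newman says that the distance to every testable graph property can be estimated from a sample of bounded size. We prove this for permutations under Kendall's tau distance, with only a polynomial loss in the sample size, and we characterize the testable properties. In particular, the distance to a hereditary property is a testable parameter. We determine exactly when this parameter is finitely forcible: the property must contain all permutations, or all its large members must be almost monotone. Finally, we construct hereditary properties whose query complexity grows arbitrarily fast, even for adaptive algorithms with two-sided error.
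\end{abstract}

\section{Introduction}

A basic question about a large discrete structure is what can be learned from the densities of its small substructures. For graphs, the answer is well understood. The testable properties were characterized by Alon, Fischer, Newman and Shapira~\cite{AFNS} and by Lov\'asz and Szegedy~\cite{LStest}. Fischer and Newman~\cite{FN} showed that the edit distance to a testable property can be estimated. Lov\'asz and Vesztergombi~\cite{LV} showed that a property that can be tested with the help of a certificate can also be tested without one.

Testing of permutations through their subpermutations was introduced by Hoppen, Kohayakawa, Moreira and Sampaio~\cite{HKMS}. They worked with the rectangular distance, which corresponds to the cut distance of graphs. The role of the edit distance is played by Kendall's tau distance, and properties testable with respect to it are called \emph{strongly testable}. Klimo\v sov\'a and Kr\'al'~\cite{KK} proved that all hereditary properties are strongly testable; see~\cite{GHKP} for an approach using limits.

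Write $f_\PP(\sigma)$ for Kendall's tau distance from a permutation $\sigma$ to a property $\PP$, and $\dr$ for the rectangular distance. Our first result gives counterparts of the three graph results above. It applies to all properties, hereditary or not. Precise definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:estimate}
The following are equivalent for every permutation property $\PP$.
\begin{enumerate}
\item[(a)] $\PP$ is strongly testable with a certificate.
\item[(b)] $\PP$ is strongly testable.
\item[(c)] The parameter $f_\PP$ is testable.
\item[(d)] For every $\eps>0$ there is $\delta>0$ such that $f_\PP(\sigma)\le\eps$ whenever $\sigma$ and $\tau\in\PP$ are sufficiently large and $\dr(\sigma,\tau)\le\delta$.
\end{enumerate}
Moreover, if $\PP$ can be tested with proximity $\eps$ from a sample of size $s$, with or without a certificate, then $f_\PP$ can be estimated within $2\eps$, with failure probability $\eta$, from a sample of size $O(s^4\eps^{-2}\log(2/\eta))$.
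\end{theorem}

We do not claim that the exponent $4$ is optimal. The proof rests on the fact that a small sample does not notice a slight reordering of the positions. Ben-Eliezer and Fischer~\cite{BF} studied this phenomenon, under the name earthmover resilience, for strings, images and ordered graphs.

Our second result concerns the relation between testing and finite forcibility. A parameter is finitely forcible if its value on large permutations is determined by finitely many densities. It was asked in~\cite{HKMS} whether some bounded testable parameter fails to be finitely forcible. Glebov, Hoppen, Klimo\v sov\'a, Kohayakawa, Kr\'al' and Liu~\cite{GHKKKL} found one, by methods from their study of the region of feasible densities (whose dimension was later determined in~\cite{GKMP}). Their parameter is an infinite series of densities, with terms chosen by the Borsuk--Ulam Theorem. This leaves open what happens for the parameters that actually arise in property testing. We settle this for all hereditary properties. Call $\PP$ \emph{almost monotone} if $\min\{t(12,\tau),t(21,\tau)\}\to0$ as $\tau\in\PP$ and $|\tau|\to\infty$.

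\begin{theorem}\label{thm:forcible}
Let $\PP$ be a hereditary permutation property. The parameter $f_\PP$ is testable. It is finitely forcible if and only if $\PP$ contains all permutations or $\PP$ is almost monotone.
\end{theorem}

For example, the distance to avoiding a given pattern of order at least three is never finitely forcible. In particular, the normalized number of adjacent transpositions needed to make a permutation stack-sortable can be estimated by sampling, but no finite set of densities determines it.

Informally, the proof goes as follows. If the distance were a function of finitely many densities, then Lagrange multipliers would force an optimal way of editing to satisfy a polynomial identity. The identity makes the editing monotone along almost every horizontal line, and we find permutons for which this is impossible. Derivatives of densities were used as an obstruction to finite forcibility of graphons by Lov\'asz and Szegedy~\cite{LSforce}.

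Our last result is about the size of the sample. Fox and Wei~\cite{FW1,FW2} showed that hereditary properties of sufficiently large permutations can be tested in the rectangular distance with a number of queries bounded by a polynomial in $1/\eps$ that is independent of the property. For Kendall's tau distance, they announced a polynomial bound when a single pattern is forbidden. We show that no bound, polynomial or otherwise, holds for all hereditary properties.

\begin{theorem}\label{thm:hard}
There is $\eps_0>0$ such that for every non-decreasing function $g$ there exists a hereditary property $\PP$ with the following feature. For every $\eps\le\eps_0$, every adaptive algorithm that tests $\PP$ with proximity $\eps$ and two-sided error makes more than $g(1/\eps)$ queries.
\end{theorem}

Arbitrarily hard monotone graph properties were constructed by Alon and Shapira~\cite{AS}. Our construction combines an infinite antichain with blow-ups of a small sample space, a device familiar from hierarchy theorems in property testing~\cite{GKNR}.

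\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations}

Let $S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$, and let $|\sigma|$ be the order of $\sigma$. A set of $k$ positions of $\sigma$ induces a \emph{subpermutation}, or \emph{pattern}, in $S_k$. The \emph{density} $t(\tau,\sigma)$ is the probability that a uniformly random set of $|\tau|$ positions induces $\tau$.

\emph{Kendall's tau distance} $d(\sigma,\tau)$ of $\sigma,\tau\in S_n$ is the proportion of pairs $\{i,j\}$ with $(\sigma(i)-\sigma(j))(\tau(i)-\tau(j))<0$. It is a metric, and $d(\sigma\pi,\tau\pi)=d(\sigma,\tau)$ for every $\pi\in S_n$. We use the inequality of Diaconis and Graham~\cite{DG},
\begin{equation}\label{eq:DG}
\binom n2\, d(\pi,\mathrm{id})\le\sum_{i=1}^n|\pi(i)-i|.
\end{equation}

A \emph{property} is a set $\PP$ of permutations that has a member of every order. It is \emph{hereditary} if it is closed under taking subpermutations. We set
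\[f_\PP(\sigma)=\min\{d(\sigma,\tau)\mid \tau\in\PP,\ |\tau|=|\sigma|\}.\]

For $e\in\{+,-\}^r$, let $\BB(e)$ consist of the permutations whose values can be split into $r$ consecutive, possibly empty, intervals so that the entries in the $j$-th lowest interval are increasing if $e_j=+$ and decreasing if $e_j=-$. We call these intervals \emph{bands}. The class $\BB(e)$ contains every permutation of order at most $r$.

\subsection{Permutation limits}

We refer to~\cite{HKMRS} and to the survey~\cite{BFW} for the standard facts below. A \emph{permuton} is a Borel probability measure $\Phi$ on $[0,1]^2$ with uniform marginals. The relative order of $n$ independent points with law $\Phi$ is a \emph{$\Phi$-random permutation}, and $t(\tau,\Phi)$ is the probability that it equals $\tau\in S_n$. A permutation $\sigma\in S_n$ is identified with the permuton that is uniform on the $n$ squares of side $1/n$ with upper right corners $(i/n,\sigma(i)/n)$. We define
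\[\dr(\Phi,\Phi')=\max_{x,y\in[0,1]}\bigl|\Phi([0,x]\times[0,y])-\Phi'([0,x]\times[0,y])\bigr|.\]
This is within a factor of four of the version that uses all rectangles. The space of permutons is compact, and convergence in $\dr$, weak convergence and convergence of all densities are equivalent.

\begin{observation}\label{obs:sample}
There is a constant $C$ such that the following holds for all $\delta,\eta\in(0,1)$ and $N\ge C\delta^{-2}\log(2/\eta)$. A $\Phi$-random permutation $\rho$ of order $N$ satisfies $\dr(\rho,\Phi)\le\delta$ with probability at least $1-\eta$. The same holds for a random subpermutation of order $N$ of a sufficiently large permutation.
\end{observation}

\begin{proof}
By Kiefer's inequality~\cite{Kiefer}, the empirical distribution function of $N$ independent points in the plane is uniformly within $u$ of the true one, except with probability $O(e^{-Nu^2})$. In that case, replacing the coordinates by their normalized ranks moves each of them by at most $u$, and so $\dr(\rho,\Phi)\le3u+2/N$. For $\sigma\in S_n$, sampling from $\sigma$ and sampling from its permuton differ by at most $N^2/n$ in total variation.
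\end{proof}

\subsection{Testing properties and parameters}

A \emph{certificate} for $\sigma\in S_n$ is a relational structure $W$ on $[n]$ in a prescribed finite signature. It may consist, for instance, of colorings, hypergraphs and further linear orders. The \emph{view} of a set $S\subseteq[n]$ is the subpermutation and the substructure induced by $S$, with $S$ relabeled increasingly. An \emph{$(s,\eps)$-verifier} for $\PP$ sees the view of a uniformly random $s$-element set and accepts with a probability that depends only on this view. For all sufficiently large $\sigma$, we require that
\begin{itemize}
\item if $\sigma\in\PP$, then some certificate is accepted with probability at least $2/3$, and
\item if $f_\PP(\sigma)\ge\eps$, then every certificate is accepted with probability at most $1/3$.
\end{itemize}
An \emph{$(s,\eps)$-tester} is a verifier with the empty signature. The property $\PP$ is \emph{strongly testable} if it has a tester for every $\eps>0$, and \emph{strongly testable with a certificate} if it has a verifier for every $\eps>0$. The signature may depend on $\eps$. We need the following result.

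\begin{theorem}[Klimo\v sov\'a and Kr\'al'~\cite{KK}]\label{thm:KK}
Every hereditary permutation property is strongly testable.
\end{theorem}

The algorithms in Theorem~\ref{thm:hard} are more powerful than testers. They know $|\sigma|$ and may adaptively ask for values $\sigma(i)$ and $\sigma^{-1}(i)$. They must meet the same two requirements, with no certificate.

A \emph{parameter} is a real function $f$ on permutations. It is \emph{testable} if for every $\eps>0$ there are $N$ and $\tilde f:S_N\to\mathbb R$ such that, for all sufficiently large $\sigma$, a random subpermutation $\rho$ of order $N$ satisfies $|f(\sigma)-\tilde f(\rho)|\le\eps$ with probability at least $1-\eps$. It is \emph{finitely forcible} if there is a finite set $\mathcal A$ of permutations such that for every $\eps>0$ there is $\delta>0$ with the following feature: any two sufficiently large permutations whose densities of all members of $\mathcal A$ differ by less than $\delta$ have values of $f$ differing by less than $\eps$.

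\section{From testing to estimation}

We first show that two permutations that are close in the rectangular distance become close in Kendall's tau distance after a slight reordering of the positions.

\begin{lemma}\label{lemma:reorder}
Let $n\ge2$, let $\sigma,\sigma'\in S_n$ and let $b$ be a positive integer. There exists $\pi\in S_n$ with $d(\sigma\pi,\sigma')\le1/b$ and $d(\pi,\mathrm{id})\le8b\,\dr(\sigma,\sigma')$.
\end{lemma}

\begin{proof}
Split $[n]$ into intervals $V_1,\dots,V_b$ of size at most $\lceil n/b\rceil$. Let $\pi$ map $P'_j=\sigma'^{-1}(V_j)$ increasingly onto $P_j=\sigma^{-1}(V_j)$ for every $j$. The permutations $\sigma\pi$ and $\sigma'$ can disagree only on pairs inside one set $P'_j$. Hence $d(\sigma\pi,\sigma')\le(\lceil n/b\rceil-1)/(n-1)\le1/b$.

Since $\pi$ is increasing on $P'_j$,
\[\sum_{i\in P'_j}|\pi(i)-i|=\sum_{a=1}^n\bigl||P_j\cap[a]|-|P'_j\cap[a]|\bigr|\le2n^2\dr(\sigma,\sigma').\]
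Sum over $j$ and apply~\eqref{eq:DG}, using $n^2\le4\binom n2$.
\end{proof}

\begin{lemma}\label{lemma:continuous}
Suppose that $\PP$ has an $(s,\eps)$-verifier, where $\eps\le1$, and let $\delta=\eps/(200s^2)$. There is $n_1$ such that any permutations $\sigma,\sigma'$ of orders at least $n_1$ with $\dr(\sigma,\sigma')\le\delta$ satisfy $|f_\PP(\sigma)-f_\PP(\sigma')|\le2\eps$.
\end{lemma}

\begin{proof}
Let $n=|\sigma|$ and $n'=|\sigma'|$. Choose $\tau\in\PP$ with $d(\sigma,\tau)=f_\PP(\sigma)$, and a certificate $W$ for $\tau$ that is accepted with probability at least $2/3$.

We start by changing the order from $n$ to $n'$. Sample $n'$ independent uniform points from the union of the $n$ cubes of side $1/n$ with upper corners $(i,\sigma(i),\tau(i))/n$, and sort them by the first coordinate. The other two coordinates define $\sigma^*,\tau^*\in S_{n'}$. Let $W^*$ be the pullback of $W$ under the map that sends each point to the index of its cube.

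The expectation of $d(\sigma^*,\tau^*)$ is at most $d(\sigma,\tau)+1/n$. The expected acceptance probability of $(\tau^*,W^*)$ is at least $2/3-s^2/n$. Both quantities are averages of a bounded function over subsets of the sample of a fixed size, so their variances are $O(s^2/n')$. Together with Observation~\ref{obs:sample}, this shows that for large $n_1$ there is an outcome in which
\[\dr(\sigma^*,\sigma)\le\delta,\qquad d(\sigma^*,\tau^*)\le f_\PP(\sigma)+\eps/2,\]
and $(\tau^*,W^*)$ is accepted with probability at least $1/2$.

Apply Lemma~\ref{lemma:reorder} to $\sigma^*$ and $\sigma'$ with $b=\lceil2/\eps\rceil\le3/\eps$, and let $W'$ be the pullback of $W^*$ under the resulting $\pi$. If $\pi$ is increasing on a set $S$, then the view of $S$ in $(\tau^*\pi,W')$ equals the view of $\pi(S)$ in $(\tau^*,W^*)$. For a random $s$-element set, $\pi$ fails to be increasing with probability at most
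\[\binom s2\cdot8b\cdot2\delta\le\frac{24s^2\delta}{\eps}<\frac16.\]
Thus $(\tau^*\pi,W')$ is accepted with probability more than $1/3$, and so $f_\PP(\tau^*\pi)<\eps$. It follows that
\[f_\PP(\sigma')\le d(\sigma',\sigma^*\pi)+d(\sigma^*\pi,\tau^*\pi)+f_\PP(\tau^*\pi)\le f_\PP(\sigma)+2\eps.\]
The opposite inequality follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Suppose that $\PP$ has an $(s,\eps)$-verifier, and take $\delta$ and $n_1$ from Lemma~\ref{lemma:continuous}. By Observation~\ref{obs:sample}, for a suitable $N=O(\delta^{-2}\log(2/\eta))$, a random subpermutation $\rho\in S_N$ of a large $\sigma$ satisfies $\dr(\rho,\sigma)\le\delta/2$ with probability at least $1-\eta$. For each $\rho\in S_N$, choose a permutation $\sigma_\rho$ of order at least $n_1$ with $\dr(\rho,\sigma_\rho)\le\delta/2$ and set $\tilde f(\rho)=f_\PP(\sigma_\rho)$. If there is no such permutation, set $\tilde f(\rho)=0$. Lemma~\ref{lemma:continuous} shows that $\tilde f$ estimates $f_\PP$ within $2\eps$. This proves the quantitative statement and shows that (a) implies (c).

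Comparing an estimate of $f_\PP$ with $\eps/2$ shows that (c) implies (b), and (b) trivially implies (a). Lemma~\ref{lemma:continuous} also shows that (a) implies (d).

Finally, suppose that (d) holds for $\eps$ and $\delta$ and all orders at least $n_0$. Sample $\rho$ of order $O(\delta^{-2})$ as above with $\eta=1/3$. Accept if and only if $\dr(\rho,\tau)\le\delta/2$ for some $\tau\in\PP$ of order at least $n_0$. This is a tester with proximity $2\eps$, so (d) implies (b).
\end{proof}

\section{Non-forcible distances}

Throughout this section, $\PP$ is a hereditary property that does not contain all permutations. By Theorem~\ref{thm:KK} and Lemma~\ref{lemma:continuous}, there is a continuous function $F$ on permutons such that $f_\PP(\sigma_n)\to F(\Phi)$ whenever $|\sigma_n|\to\infty$ and $\sigma_n\to\Phi$.

We first describe $F$ by a variational problem. A \emph{repair} of a permuton $\Phi$ is the law $\lambda$ of a random point $(x,y,z)\in[0,1]^3$ such that
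\begin{itemize}
\item $(x,y)$ has law $\Phi$ and the law of $z$ has no atoms, and
\item any finite number of independent copies of $(x,z)$ almost surely form a permutation in $\PP$.
\end{itemize}
The \emph{cost} $D(\lambda)$ is the probability that two independent points with law $\lambda$ satisfy $(y-y')(z-z')<0$. The next observation is immediate from the definition.

\begin{observation}\label{obs:ac}
Let $\lambda$ be a repair, and let $\lambda'$ be a probability measure on $[0,1]^3$ whose $(x,y)$-marginal is a permuton $\Phi'$. If the $(x,z)$-marginal of $\lambda'$ is absolutely continuous with respect to that of $\lambda$, then $\lambda'$ is a repair of $\Phi'$.
\end{observation}

\begin{lemma}\label{lemma:repair}
Every repair $\lambda$ of $\Phi$ satisfies $D(\lambda)\ge F(\Phi)$. Equality holds for some repair in which $z$ is uniform on $[0,1]$.
\end{lemma}

\begin{proof}
A sample of $n$ points from $\lambda$, sorted by $x$, defines permutations $\sigma_n$ and $\tau_n\in\PP$. Almost surely, $\sigma_n\to\Phi$ and $d(\sigma_n,\tau_n)\to D(\lambda)$. This gives the inequality.

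Now take $\sigma_n\in S_n$ converging to $\Phi$, and let $\tau_n$ be a nearest member of $\PP$. Let $\lambda_n$ be uniform on the cubes of side $1/n$ with upper corners $(i,\sigma_n(i),\tau_n(i))/n$, and let $\lambda$ be a weak limit of a subsequence. All three coordinates are uniform under $\lambda$, and $(x,y)$ has law $\Phi$. The law of $(x,z)$ is a limit of members of $\PP$, so every pattern outside $\PP$ has density zero in it. Ties between independent points have probability zero, and hence $D(\lambda)=\lim d(\sigma_n,\tau_n)=F(\Phi)$.
\end{proof}

We call a repair \emph{optimal} if it is as in the second sentence of Lemma~\ref{lemma:repair}.

Let $r$ be the largest integer such that $\BB(e)\subseteq\PP$ for some $e\in\{+,-\}^r$. It is finite because $\PP$ misses a permutation, and it is positive by the Erd\H os--Szekeres Theorem. The next lemma refines the fact, due to Garbe, Hladk\'y, Kun and Pek\'arkov\'a~\cite{GHKP}, that the fibers of a pattern-avoiding permuton have boundedly many points.

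\begin{lemma}\label{lemma:fibers}
In every repair, for almost every $x$, the conditional law of $z$ given $x$ is supported on at most $r$ points.
\end{lemma}

\begin{proof}
Suppose not. Then there are intervals $I_1<\dots<I_{r+1}$ with rational ends and a set $E$ of positive measure such that each $I_j$ has positive conditional probability for every $x\in E$. Cut $E$ into $K(r+1)$ consecutive parts of positive measure. With positive probability, a sample of $K(r+1)$ points has one point in each part, and its $z$-coordinates visit $I_1,\dots,I_{r+1}$ in this order $K$ times. So $\PP$ contains such a pattern.

Apply the Erd\H os--Szekeres Theorem $r+1$ times. We can keep $K'$ of the $K$ rounds so that the points in each $I_j$ are monotone, where $K'\to\infty$ with $K$. The remaining pattern lies in some $\BB(e)$ with $e\in\{+,-\}^{r+1}$, and it contains every member of $\BB(e)$ of order at most $K'$. Some $e$ occurs for infinitely many $K$, so $\BB(e)\subseteq\PP$. This contradicts the choice of $r$.
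\end{proof}

Given an optimal repair $\lambda$, let $A_x$ be the set of atoms of $z$ given $x$, and let $G_y$ be the distribution function of $z$ given $y$. Define
\begin{equation}\label{eq:c}
c(y,z)=\lambda\{(x',y',z')\mid(y-y')(z-z')<0\}=y+z-2\int_0^yG_{u}(z)\,du.
\end{equation}
The second equality holds because $y'$ and $z'$ are uniform. The cost $D$ is a quadratic form, and its derivative at $\lambda$ in the direction of a signed measure $\nu$ is $2\int c\,d\nu$. Set
\[\psi(x,y)=\min_{\zeta\in A_x}c(y,\zeta).\]

\begin{lemma}\label{lemma:nearest}
In an optimal repair, $c(y,z)=\psi(x,y)$ almost surely.
\end{lemma}

\begin{proof}
Let $\lambda'$ be obtained from $\lambda$ by replacing $z$ with the smallest $\zeta\in A_x$ that attains the minimum. By Observation~\ref{obs:ac}, $(1-t)\lambda+t\lambda'$ is a repair of the same permuton for $t\in[0,1]$. The derivative of its cost at $t=0$ is $2\int(\psi-c)\,d\lambda$, and this must be non-negative. Since $\psi\le c$ almost surely, equality holds.
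\end{proof}

We now come to the step that uses finite forcibility. Call a permuton \emph{polynomial} if it has a density that is a polynomial strictly positive on $[0,1]^2$. Call a function on $[0,1]$ \emph{essentially monotone} if it is monotone on a set of full measure. For an optimal repair of a polynomial permuton, let $z(x,y)$ be the smallest atom of $z$ given $(x,y)$. By Lemma~\ref{lemma:nearest}, it minimizes $c(y,\cdot)$ over $A_x$ for Lebesgue almost every $(x,y)$.

\begin{lemma}\label{lemma:monotone}
Suppose that $f_\PP$ is finitely forcible. Then every polynomial permuton is a limit, in total variation, of polynomial permutons $\Phi$ with the following feature. In every optimal repair of $\Phi$, the function $z(\cdot,y)$ is essentially monotone for almost every $y$.
\end{lemma}

\begin{proof}
By assumption, there is $k$ such that $F(\Phi)$ depends only on the vector $(t(\tau,\Phi))_{\tau\in S_k}$. We divide the argument into three steps.

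\medskip\noindent\emph{Step 1: the choice of $\Phi$.}
Let $Z$ be the space of bounded measurable functions on $[0,1]^2$ whose two marginals vanish. The orthogonal projection onto $Z$,
\[\Pi g=g-\int g\,dx-\int g\,dy+\iint g\,dx\,dy,\]
is continuous in $L^1$ and maps polynomials to polynomials. So polynomials are $L^1$-dense in $Z$.

The vector of densities of order $k$ of a permuton with density function $\varphi$ is given by $k$-fold integrals of $\varphi$. The same integrals define a polynomial map $T$ on the whole affine space $1+Z$. The components of its derivative are
\[dT_\varphi(g)_\tau=\iint Q_\tau\, g,\qquad \tau\in S_k,\]
where $Q_\tau(x,y)$ is $k$ times the integral of $\prod_{i<k}\varphi(x_i,y_i)$ over all $k-1$ points that form $\tau$ together with $(x,y)$. Once the orders of the first and of the second coordinates are fixed, this is an iterated integral whose limits are $0$, $1$ or coordinates. Hence $Q_\tau$ is a polynomial whenever $\varphi$ is.

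Let $R$ be the maximum rank of $dT_\varphi$ on $Z$ over all $\varphi\in1+Z$. The vector $dT_\varphi(g)$ is $L^1$-continuous in $\varphi$ and $g$. Therefore, there are polynomials $g_1,\dots,g_R\in Z$ and an $R\times R$ minor $\Delta(\varphi)$ of the matrix $(dT_\varphi(g_i))_{i\le R}$ that is non-zero at some polynomial $\varphi_0\in1+Z$. On every line through $\varphi_0$, the minor is a non-zero polynomial and has finitely many zeros. So every polynomial permuton is a limit of polynomial permutons whose density $\varphi$ satisfies $\Delta(\varphi)\ne0$. Fix such a permuton $\Phi$ and an optimal repair $\lambda$ of it.

\medskip\noindent\emph{Step 2: a formula for $\psi$.}
Let $g\in Z$ satisfy $dT_\varphi(g)=0$. On the finite-dimensional affine space $\varphi+\mathrm{span}(g_1,\dots,g_R,g)$, the map $T$ has rank exactly $R$ near $\varphi$. Indeed, the rank is at least $R$ because $\Delta\neq0$, and at most $R$ by maximality. By the Constant Rank Theorem, this space contains a smooth curve $\varphi_t=\varphi+tg+O(t^2)$ on which $T$ is constant.

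For small $|t|$, the function $\varphi_t$ is positive, so it is the density of a permuton $\Phi_t$, and $F(\Phi_t)=F(\Phi)$. By Observation~\ref{obs:ac}, $\lambda_t=(\varphi_t/\varphi)\lambda$ is a repair of $\Phi_t$. Consequently,
\[D(\lambda_t)\ge F(\Phi_t)=F(\Phi)=D(\lambda)\]
for $t$ of both signs. The derivative at $t=0$ vanishes, and by Lemma~\ref{lemma:nearest} this says that $\iint\psi g=0$.

Thus the functional $g\mapsto\iint\psi g$ on $Z$ vanishes on the kernel of $dT_\varphi$. It is therefore a linear combination of the components of $dT_\varphi$. In other words, $\Pi(\psi-Q)=0$ for some polynomial $Q$, which means that
\begin{equation}\label{eq:psi}
\psi(x,y)=Q(x,y)+a(x)+b(y)
\end{equation}
almost everywhere, for some functions $a$ and $b$.

\medskip\noindent\emph{Step 3: monotonicity.}
For fixed $x$, the function $\psi(x,\cdot)$ is a minimum of finitely many Lipschitz functions. So we may take $b$ to be Lipschitz, and then for almost every $x$ the identity~\eqref{eq:psi} holds for all $y$. For such an $x$ and almost every $y$, the function $\psi(x,\cdot)$ is differentiable at $y$, and by~\eqref{eq:c} each $c(\cdot,\zeta)$ with $\zeta\in A_x$ has derivative $1-2G_y(\zeta)$ there. If $\zeta$ attains the minimum, the two derivatives agree. Lemma~\ref{lemma:nearest} now gives
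\begin{equation}\label{eq:G}
G_y(z)=p_y(x)\quad\text{almost surely,}\qquad\text{where}\quad p_y(x)=\frac{1-\partial_yQ(x,y)-b'(y)}2.
\end{equation}
Note that $p_y$ is a polynomial in $x$.

We claim that $G_y$ is continuous for almost every $y$. Since the law of $z$ has no atoms, every number belongs to $A_{x'}$ only for a null set of $x'$. Hence $A_x\cap A_{x'}=\emptyset$ for almost every pair $(x,x')$. Take two points $(x,y,z)$ and $(x',y,z')$ that are conditionally independent given $y$. The pair $(x,x')$ has a density, so $z\ne z'$ almost surely. This proves the claim.

It follows that $G_y(z)$ is uniform on $[0,1]$ given $y$. By~\eqref{eq:G}, the polynomial $p_y$ maps the measure $\varphi(x,y)\,dx$ to the uniform measure. If $p_y'$ had a zero in $[0,1]$, then an interval of length $u$ at this zero would be mapped into an interval of length $O(u^2)$. This is impossible because $\varphi$ is bounded away from zero. So $p_y$ is strictly monotone. Finally, $G_y$ is non-decreasing and $G_y(z(x,y))=p_y(x)$ for almost every $x$. Thus $z(\cdot,y)$ is essentially monotone.
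\end{proof}

To contradict Lemma~\ref{lemma:monotone}, we work near a permuton whose fibers are as large as Lemma~\ref{lemma:fibers} permits.

\begin{lemma}\label{lemma:branches}
Suppose that $\PP$ is not almost monotone. There are positive numbers $h_1,\dots,h_r$ with sum one and measurable functions $f_1,\dots,f_r$ from $[0,1]$ to $[0,1]$, pairwise distinct at almost every point, such that the following holds.
\begin{enumerate}
\item[(i)] Let $X$ be uniform on $[0,1]$, and let $J$ be independent of $X$ and equal to $j$ with probability $h_j$. Then the law $\Psi$ of $(X,f_J(X))$ is a permuton with $F(\Psi)=0$.
\item[(ii)] Let $\zeta(x,y)$ be the number among $f_1(x),\dots,f_r(x)$ nearest to $y$. Then $\zeta(\cdot,y)$ is not essentially monotone for a set of $y$ of positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $r=1$. Some sequence of members of $\PP$ converges to a permuton $\Psi$ with $0<t(21,\Psi)<1$. Setting $z=y$ gives a repair of $\Psi$ of cost zero. By Lemma~\ref{lemma:fibers}, $\Psi$ is concentrated on the graph of a function $f_1$. This function is not essentially monotone because $0<t(21,\Psi)<1$.

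Now let $r\ge2$ and $\BB(e)\subseteq\PP$. Choose the weights so that $h_1>h_2$, and split $[0,1]$ into consecutive intervals of lengths $h_1,\dots,h_r$. Let $f_j$ map $[0,1]$ linearly onto the $j$-th interval, in the direction $e_j$. Almost every $\Psi$-random permutation lies in $\BB(e)$, which gives (i).

For (ii), assume that $f_1$ is increasing; the other case is its mirror image. As $h_1>h_2$, the function $\theta=(f_1+f_2)/2$ is strictly increasing. Let $x_0\in(0,1)$ and $y=\theta(x_0)$. Then $\zeta(x,y)=f_2(x)$ for $x$ slightly less than $x_0$, and $\zeta(x,y)=f_1(x)$ for $x$ slightly greater than $x_0$. So $\zeta(\cdot,y)$ jumps down at $x_0$ and then strictly increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcible}]
The parameter $f_\PP$ is testable by Theorems~\ref{thm:estimate} and~\ref{thm:KK}. If $\PP$ contains all permutations, then $f_\PP=0$.

Suppose that $\PP$ is almost monotone. Each of its large members is at distance $o(1)$ from a monotone permutation. By heredity, if arbitrarily large members approach the increasing permutations, then $\PP$ contains all increasing permutations, and similarly for the decreasing ones. So, up to $o(1)$, the parameter $f_\PP(\sigma)$ is one of $t(21,\sigma)$, $t(12,\sigma)$ and their minimum. In each case it is finitely forcible.

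In the remaining case, suppose for a contradiction that $f_\PP$ is finitely forcible. We use the notation of Lemma~\ref{lemma:branches}, and we begin by smoothing $\Psi$. Given $u\in(0,1]$, let $u^{(n)}$ be the $\lceil nu\rceil$-th smallest of $n$ independent uniform numbers. If $u$ is uniform, then so is $u^{(n)}$, and $u^{(n)}-u\to0$ in probability. Apply this operation independently to $X$ and to $Y=f_J(X)$. Order statistics have polynomial densities, so the law of $(X^{(n)},Y^{(n)})$ is a permuton with a polynomial density. Mix it with the uniform permuton, taken with weight $1/n$, and apply Lemma~\ref{lemma:monotone}. We obtain polynomial permutons $\Phi_n$ that have the feature from that lemma and are within $2/n$ of the law of $(X^{(n)},Y^{(n)})$ in total variation. In particular, $\Phi_n\to\Psi$.

Both $X$ and $X^{(n)}$ are uniform, so Lusin's Theorem gives $f_j(X^{(n)})-f_j(X)\to0$ in probability for each $j$. Hence $Y^{(n)}-f_J(X^{(n)})\to0$ in probability. Moreover, $J$ is independent of $X^{(n)}$. Therefore, for every $\eta>0$ and every $j$,
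\begin{equation}\label{eq:fiber}
\Phi_n\bigl(|y-f_j(x)|<\eta\bigm|x\bigr)>h_j/2
\end{equation}
for all $x$ outside a set of measure $o(1)$.

Take optimal repairs $\lambda_n$ of $\Phi_n$, with the associated $A^n_x$, $c_n$ and $z_n(x,y)$. Their costs $F(\Phi_n)$ tend to $F(\Psi)=0$. So the laws of $(y,z)$ are permutons whose inversion densities tend to zero, and they converge to the uniform measure on the diagonal. This has two consequences. First, by~\eqref{eq:c},
\[c_n(y,z)\to y+z-2\min\{y,z\}=|y-z|\quad\text{uniformly.}\]
Second, $\lambda_n(|y-z|\ge\eta\mid x)<h_j/2$ for all $x$ outside a set of measure $o(1)$. Combining this with~\eqref{eq:fiber}, we see that for all $x$ outside a set of measure $o(1)$, the set $A_x^n$ has a point within $2\eta$ of each of $f_1(x),\dots,f_r(x)$. These $r$ numbers are distinct for almost every $x$, while $|A^n_x|\le r$ by Lemma~\ref{lemma:fibers}. Hence the Hausdorff distance between $A^n_x$ and $\{f_1(x),\dots,f_r(x)\}$ tends to zero in measure. After passing to a subsequence, it tends to zero for almost every $x$.

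The number $z_n(x,y)$ minimizes $c_n(y,\cdot)$ over $A^n_x$, and the nearest value $\zeta(x,y)$ is unique for almost every $(x,y)$. It follows that $z_n\to\zeta$ almost everywhere on $[0,1]^2$. For almost every $y$, all the functions $z_n(\cdot,y)$ are essentially monotone, and so is their limit $\zeta(\cdot,y)$. This contradicts Lemma~\ref{lemma:branches}(ii).
\end{proof}

It remains to justify the example from the introduction. Consider the permutations made of two equal decreasing blocks with the first below the second, and their reversals. Both kinds have inversion density tending to $1/2$, and they have no pattern of order three in common. So every pattern of order at least three is avoided by one of the two kinds, and the property of avoiding it is not almost monotone. The stack-sortable permutations are those avoiding $231$.

\section{Hereditary properties that are hard to test}

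The \emph{inversion graph} of a permutation has the positions as its vertices and the inversions as its edges. For $m\ge11$, let $H_m$ be obtained from the path on $m$ vertices by replacing each end vertex with two adjacent vertices, both joined to its neighbor. Paths are inversion graphs, and the replacement amounts to turning an entry into two consecutive decreasing entries. So $H_m$ is the inversion graph of some $\beta_m\in S_{m+2}$. An \emph{inflation} of $\beta_m$ replaces each entry by a \emph{block} of consecutive increasing entries.

\begin{observation}\label{obs:antichain}
No member of $\BB(+,+,+)$ contains $\beta_m$. If an inflation of $\beta_{m'}$ contains $\beta_m$, then $m'=m$ and the copy has exactly one point in each block.
\end{observation}

\begin{proof}
The graph $H_m$ has an induced matching with four edges. In a member of $\BB(+,+,+)$, two of these edges would join the same pair of bands. But the earlier of the two points in the higher band would then form an inversion with both points in the lower band.

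No two vertices of $H_m$ have the same neighborhood, so a copy in an inflation has at most one point in each block. Hence $H_m$ is an induced subgraph of $H_{m'}$. It is connected and contains two triangles, which forces $m'=m$.
\end{proof}

For $w\in\{0,1\}^L$, let $u(w)$ be the word of length $3L$ obtained by substituting $123$ for each $0$ and $132$ for each $1$. No two consecutive letters of $u(w)$ are equal. For $n$ divisible by $6L(m+2)$, we define $\sigma_{m,w,n}\in S_n$ as follows. The first $n/2$ positions, the \emph{low part}, carry the smallest $n/2$ values and form an inflation of $\beta_m$ with equal blocks. The other positions, the \emph{high part}, are split into $3L$ equal intervals called \emph{cells}. The $j$-th cell is put in the band given by the $j$-th letter of $u(w)$. The values in the high part are ordered first by band and then by position.

Each bit of $w$ contributes exactly one cell to each band. Consequently, every value of $\sigma_{m,w,n}$, and every value of its inverse, depends on at most one bit of $w$.

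For each $m\ge11$, we will choose an integer $L_m$ and a non-empty set $\CC_m\subseteq\{0,1\}^{L_m}$. Let $\PP$ consist of all subpermutations of the permutations $\sigma_{m,v,n}$ with $m\ge11$, $v\in\CC_m$ and $n$ admissible.

\begin{lemma}\label{lemma:far}
There are a constant $L_0$ and numbers $\eps_m>0$, independent of the choice of the integers $L_m$ and the sets $\CC_m$, such that the following holds. If $L=L_m\ge L_0$ and $n$ is admissible, then at most $|\CC_m|2^{L/2}$ words $w\in\{0,1\}^L$ satisfy $f_\PP(\sigma_{m,w,n})<\eps_m$.
\end{lemma}

\begin{proof}
Fix an absolute constant $\eta>0$ so small that $\binom{3L}{t}^23^t\le2^{L/2}$ for $t=\lfloor6\eta L\rfloor$ and all large $L$. All implicit constants below are absolute. Let $\sigma=\sigma_{m,w,n}$, and suppose that $d(\sigma,\tau)<\eps$ for some $\tau\in\PP$. Fix an embedding of $\tau$ into some $\sigma_{m',v,n'}$ with $v\in\CC_{m'}$. Through it, each position of $\tau$ is either low, or high and in one of the three bands.

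Choose one uniformly random point from each block of $\sigma$. Independently, choose a uniformly random decreasing triple in the high part of $\sigma$. There are $\Omega(n^3)$ such triples, so any given pair of positions is among the chosen points with probability $O(m^2/n^2)$. Hence $\sigma$ and $\tau$ induce the same pattern on the chosen points, except with probability $O(m^2\eps)$.

Suppose that they do. The first $m+2$ points form $\beta_m$ in $\tau$. Since $H_m$ is connected, these points are all low or all high in $\tau$. By Observation~\ref{obs:antichain}, they are low, $m'=m$, and they meet every block. So every low position of $\tau$ forms an inversion with one of them. The points of the triple form no such inversion, and thus they are high in $\tau$. Being decreasing, they lie in bands $3,2,1$, just as they do in $\sigma$.

Call a cell of $\sigma$ \emph{good} if one of its positions is high in $\tau$ and has the same band in $\tau$ as in $\sigma$. A cell that is not among the first or the last $\eta L$ cells meets the random triple with probability $\Omega(1/L)$. The triple meets three cells, and all of them are good except with probability $O(m^2\eps)$. So at most $2\eta L+O(m^2\eps L)$ cells are not good. Let $\eps=\eps_m$ be a small enough constant multiple of $m^{-2}$. Then $m'=m$, and at most $3\eta L$ cells are not good.

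Pick a witnessing position in each good cell. Their bands form a word obtained from $u(w)$ by deleting at most $3\eta L$ letters. By deleting at most $3\eta L$ further letters, we make all consecutive letters distinct. The remaining positions are then embedded in distinct cells of $\sigma_{m,v,n'}$. Therefore $u(w)$ and $u(v)$ have a common subsequence of length $3L-t$. For a fixed $v$, at most $\binom{3L}{t}^23^t\le2^{L/2}$ words $w$ have this feature.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We may assume that the numbers $\eps_m$ decrease to zero, and we set $\eps_0=\eps_{11}$. Fix $m$ and an integer $q\ge\max\{1,g(1/\eps_{m+1})\}$. Let $L=L_m\ge\max\{L_0,q\}$ be a power of two with $L^q2^{-L/2}\le1/10$.

Evaluate a uniformly random polynomial of degree less than $q$ at all elements of the field $\mathbb F_L$, and apply a fixed non-zero $\mathbb F_2$-linear map $\mathbb F_L\to\mathbb F_2$ to the values. This gives a random word $v\in\{0,1\}^L$ in which any $q$ bits are independent and uniform. Let $\CC_m$ be the set of its possible values, so that $|\CC_m|\le L^q$. This completes the definition of $\PP$.

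Let $\eps_{m+1}<\eps\le\eps_m$, and suppose that an algorithm tests $\PP$ with proximity $\eps$ using at most $g(1/\eps)\le q$ queries. Take a large admissible $n$. The algorithm accepts the random permutation $\sigma_{m,v,n}\in\PP$ with probability at least $2/3$. By Lemma~\ref{lemma:far}, for a uniformly random $w\in\{0,1\}^L$, it accepts $\sigma_{m,w,n}$ with probability at most $1/3+1/10$. However, each query reveals at most one bit of the word, and any $q$ bits have the same joint law in $v$ as in $w$. So every sequence of queries and answers has the same probability in the two cases, which is a contradiction.
\end{proof}

\end{document}
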